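\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\DV}{{\rm Div}\,}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\curl}{{\rm curl}\,}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\BF}{{\mathbb F}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\pd}{\partial}

\begin{document}
\title{\bf The energy principle for the magnetohydrodynamics of two liquids, in a container and in the whole space}
\author{Claude}
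\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a capillary drop of a viscous conducting liquid surrounded by a second such liquid, in an applied magnetic field. The two liquids fill a bounded container or all of $\BR^3$. We prove that an equilibrium is nonlinearly stable if and only if it is a local minimizer of the sum of the surface and magnetostatic energies. In the stable case, nearby solutions are global and converge to a single equilibrium. The field strength, the material constants and the shape of the equilibrium are arbitrary, and the second variation may be degenerate. We also prove that every global solution which stays uniformly regular converges to a single equilibrium, whatever its size.
\end{abstract}

\section{Introduction}

Let $\Omega$ be either $\BR^3$ or a bounded smooth domain in $\BR^N$, $N=2,3$. At time $t$ one liquid occupies a domain $\Omega_{t+}\Subset\Omega$ with connected boundary $\Gamma_t$, and the other occupies $\Omega_{t-}=\Omega\setminus\overline{\Omega_{t+}}$. Set $\dot\Omega_t=\Omega_{t+}\cup\Omega_{t-}$. Let $\bn$ be the unit normal to $\Gamma_t$ pointing into $\Omega_{t-}$, $\kappa={\rm div}_{\Gamma_t}\bn$ the curvature, $V$ the normal velocity, and $[[f]]=f_+-f_-$. The applied field $H^e$ is a constant vector if $\Omega=\BR^3$. Otherwise it is a smooth field on $\overline\Omega$ with zero curl and divergence. The velocity $v$, the pressure $\fp$ and the magnetic field $H$ satisfy
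\begin{equation}\label{mhd}
\begin{aligned}
\rho(\pd_tv+v\cdot\nabla v)-\DV(T(v,\fp)+T_M(H))=0,\quad \dv v=0&&&\text{in }\dot\Omega_t,\\
\mu(\pd_tH+v\cdot\nabla H-H\cdot\nabla v)-\alpha^{-1}\DV\curl H=0,\quad \dv H=0&&&\text{in }\dot\Omega_t,\\
[[(T(v,\fp)+T_M(H))\bn]]=-\sigma\kappa\bn,\quad [[v]]=0,\quad V=v\cdot\bn&&&\text{on }\Gamma_t,\\
[[\alpha^{-1}\curl H]]\bn=0,\quad [[\mu H\cdot\bn]]=0,\quad [[H_\tau]]=0&&&\text{on }\Gamma_t,\\
v=0,\quad (H-H^e)\cdot\bn=0,\quad(\curl H)\bn=0&&&\text{on }\pd\Omega.
\end{aligned}
\end{equation}
If $\Omega=\BR^3$, the last line is replaced by the decay of $v$ and $H-H^e$ at infinity. Here
\begin{gather*}
T(v,\fp)=\nu D(v)-\fp I,\qquad D(v)=\nabla v+(\nabla v)^\top,\\
T_M(H)=\mu(H\otimes H-\tfrac12|H|^2I),\qquad\curl H=\nabla H-(\nabla H)^\top,
\end{gather*}
and $H_\tau$ is the tangential part of $H$. The density $\rho$, viscosity $\nu$, permeability $\mu$ and conductivity $\alpha$ take arbitrary positive constant values $\rho_\pm,\nu_\pm,\mu_\pm,\alpha_\pm$ in the two liquids. The surface tension $\sigma$ is a positive constant.

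Frolova and Shibata \cite{FS2} proved the local well-posedness of the two liquid problem, with a compact interface in a possibly unbounded domain. Their condition for $\curl H$ on $\Gamma_t$ differs from ours by the term $V[[\mu H]]$, which vanishes if $\mu_+=\mu_-$. We use the form that makes Faraday's law hold in the sense of distributions across a moving interface, and that gives the energy identity. From \cite{FS2} we use only the two linear theorems, which are not affected by this term.

The question left by the local theory is which equilibria are stable, and where solutions go as $t\to\infty$. If $\mu_+\ne\mu_-$, the applied field exerts a stress on the interface. The equilibria are then no longer spheres and are not known explicitly. In the theory of magnetic liquids their stability is usually judged by comparing the potential energies of nearby shapes, see \cite{R}. We prove that this criterion is necessary and sufficient for nonlinear stability in \eqref{mhd} (Theorem \ref{thm:1}). In particular, stability does not depend on $\rho_\pm$, $\nu_\pm$ or $\alpha_\pm$. We also prove that solutions of any size converge if they stay uniformly regular (Theorem \ref{thm:2}). Whether large solutions do stay regular is not decided here.

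Local solvability for a conducting liquid surrounded by vacuum is due to Padula and Solonnikov \cite{PS}, and to Solonnikov \cite{Sol} in multiply connected domains. For two liquids see also Jing and Wang \cite{JW}. Global solutions were obtained by Solonnikov and Frolova \cite{SF} and Frolova \cite{F1}, see also the survey \cite{F2}. These results concern small fields and nearly spherical interfaces in a bounded region. Flat interfaces in a uniform field were treated by Wang \cite{W} without resistivity and by Wang and Xin \cite{WX} without viscosity. The static problem with different permeabilities was studied variationally by Parini and Stylianou \cite{PSt}.

For $H=0$ and bounded $\Omega$, the stability of spheres and the convergence of nondegenerating solutions were proved by K\"ohne, Pr\"uss and Wilke \cite{KPW}, see also \cite{DS,PrS,SS}. The proof in \cite{KPW} uses that the equilibria form an explicit nondegenerate manifold, and that the rest of the spectrum is separated from zero. For \eqref{mhd} the first property is not available, and in $\BR^3$ the second one fails. We know of no earlier global result for a capillary drop in an unbounded viscous liquid, even for $H=0$. Corollary \ref{cor} contains this case.

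We handle degenerate equilibria with the \L ojasiewicz inequality \cite{L}, as in Simon \cite{Si}. That this inequality identifies stable points with local minima was shown in finite dimensions by Absil and Kurdyka \cite{AK}. In $\BR^3$ the inequality is false for the total energy, because energy stored at low frequencies is not controlled by the dissipation. Our proof has three steps.
\begin{itemize}
\item[1.] In the maximal $L_6$ regularity class, the deviation from force balance is halved in unit time, up to the dissipation. The exponent $6$ is chosen because the dissipation controls the $L_6$ norm even in $\BR^3$.
\item[2.] We combine the \L ojasiewicz inequality for the shape with Schonbek's Fourier splitting \cite{Sch} for the far field. The moving drop feeds the low frequencies, and these in turn move the drop. Each pass through this loop gains half a power of $t$.
\item[3.] Once the energy decays faster than $1/t$, the trajectory has finite length. A related use of decay rates occurs for asymptotically autonomous gradient systems \cite{HT}.
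\end{itemize}

We close with some notation. Throughout the paper $p=6$, and $r\in(1,6/5)$ is fixed. The symbols $L_q$, $H^m_q$ and $W^s_q$ denote the Lebesgue, Sobolev and Sobolev--Slobodetskii spaces, with $W^m_q=H^m_q$ for integer $m$. On $\dot\Omega=\Omega_+\cup\Omega_-$ they are understood piecewise. We write $(\nabla v)_{ij}=\pd_jv_i$ and $(\DV S)_i=\sum_j\pd_jS_{ij}$. Translations are allowed only when $\Omega=\BR^3$; for bounded $\Omega$, a ``translate'' of an object is the object itself.

\section{Hanzawa transform and statement of main results}

\subsection{The static field and the energy}

Let $\CC$ be the space of curl-free fields in $L_2(\Omega)$. Given an interface $\Gamma$, and hence $\mu$, we consider fields $H\in H^e+L_2(\Omega)$ such that
\begin{equation}\label{flux}
\int_\Omega(\mu H-\mu_-H^e)\cdot k\,dx=0\quad\text{for all }k\in\CC.
\end{equation}
This says that $\dv(\mu H)=0$, and that $\mu H$ has the prescribed flux through the wall and around the holes of $\Omega$. Exactly one field in $H^e+\CC$ satisfies \eqref{flux}. We call it the static field $H_\Gamma$. In $\BR^3$ we have $H_\Gamma-H^e=O(|x|^{-3})$. Among all $B=\mu H$ satisfying \eqref{flux}, the field $\mu H_\Gamma$ minimizes
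\begin{equation}\label{W}
\frac12\int_\Omega\bigl(\mu^{-1}|B|^2-2H^e\cdot B+\mu_-|H^e|^2\bigr)dx .
\end{equation}
For bounded $\Omega$ this is the magnetic energy up to a constant. Adding the surface energy to the minimum value gives the potential energy
\[
\CU(\Gamma)=\sigma|\Gamma|-\frac{\mu_+-\mu_-}2\int_{\Omega_+}H_\Gamma\cdot H^e\,dx .
\]

Deform $\Gamma$ by a compactly supported vector field $\varphi$, and transport $B$ by the Piola transform. The derivative of \eqref{W} is $\int T_M:\nabla\varphi$. Moreover, $\DV T_M(H_\Gamma)=0$ in $\dot\Omega$, and $[[T_M(H_\Gamma)\bn]]$ is normal. Thus the first variation of $\CU$ is $\int_\Gamma F\,\varphi\cdot\bn$, where
\begin{align*}
F&=\sigma\kappa+[[T_M(H_\Gamma)\bn]]\cdot\bn\\
&=\sigma\kappa-\frac{\mu_+-\mu_-}{2}\Bigl(|(H_\Gamma)_\tau|^2+\frac{(\mu H_\Gamma\cdot\bn)^2}{\mu_+\mu_-}\Bigr).
\end{align*}
We call $\Gamma$ an \emph{equilibrium} if $F$ is constant. Then $v=0$, $H=H_\Gamma$ and a piecewise constant pressure $\fp_*$ solve \eqref{mhd}. Equilibria of class $C^2$ are smooth, by elliptic regularity.

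The total energy and the dissipation are
\begin{gather*}
\CE=K+\CU(\Gamma_t),\qquad K=\frac12\int_\Omega\bigl(\rho|v|^2+\mu|H-H_{\Gamma_t}|^2\bigr)dx,\\
\CD=\frac12\int_\Omega\bigl(\nu|D(v)|^2+\alpha^{-1}|\curl H|^2\bigr)dx.
\end{gather*}
By \eqref{flux}, $\CE$ is the sum of the kinetic energy, $\sigma|\Gamma_t|$, and \eqref{W} with $B=\mu H$.

\subsection{Hanzawa transform}

Let $\Gamma$ be a smooth reference interface, with phases $\Omega_\pm$. For $y\in\Gamma$ and small $s$, define $\ell(y,s)=s+O(s^2)$ by
\[
\int_0^{\ell}\det(I+a\nabla_\Gamma\bn(y))\,da=s .
\]
The function $\ell$ is analytic in $s$, with smooth coefficients. For small $h:\Gamma\to\BR$ set
\[
\Gamma_h=\{y+\ell(y,h(y))\bn(y)\mid y\in\Gamma\},\qquad \Xi_h={\rm id}+{\rm Ext}\,\bigl(\ell(\cdot,h)\bn\bigr).
\]
Here ${\rm Ext}$ is a linear extension operator with values supported in a small neighbourhood of $\Gamma$. It is bounded from $W_q^{s-1/q}(\Gamma)$ to $W^s_q(\Omega)$ for $1\le s\le3$ and $q=2,p$. With this choice of height, $\Gamma_h$ and $\Gamma$ enclose the same volume if and only if $\int_\Gamma h=0$. We regard $\CU$ and $F$ as functions of $h$, with $F(h)$ pulled back to $\Gamma$. Then
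\begin{equation}\label{var}
\CU'(h)\eta=\int_\Gamma F(h)\eta .
\end{equation}

We describe a state $(v,H,\Gamma_h)$ by $z=(u,G,h)$, where $u=v\circ\Xi_h$ and $G=H\circ\Xi_h-H_\Gamma$. The state at rest $(0,H_{\Gamma_h},\Gamma_h)$ is denoted by $z[h]=(0,G[h],h)$. With $J=(0,1)$, set
\begin{gather*}
X=W_p^{2-2/p}(\dot\Omega)^{2N}\times W_p^{3-2/p}(\Gamma),\qquad Y=W_p^{3-1/p}(\Gamma),\\
\BE_1=H^1_p(J,L_p(\dot\Omega))\cap L_p(J,H^2_p(\dot\Omega)),\\
\BE_2=H^1_p(J,W_p^{2-1/p}(\Gamma))\cap L_p(J,Y).
\end{gather*}
Let $\BE$ be the space of $z\in\BE_1^{2N}\times\BE_2$ such that $[[u]]=0$ on $\Gamma$, and $u=0$, $G\cdot\bn=0$, $(\curl G)\bn=0$ on $\pd\Omega$. It is embedded in $C([0,1],X)$. A \emph{strong solution} is a solution which has this regularity locally in time, over a smooth reference interface, and satisfies $\nabla\fp\in L_p(L_p(\dot\Omega_t))$ locally in time.

\subsection{Derivation of equations}

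Now let $\Gamma$ be an equilibrium. As in \cite{FS2}, we replace $\DV\curl H$ in \eqref{mhd} by $\Delta H$, and the equation $\dv H=0$ by $[[\mu\,\dv H]]=0$. Lemma \ref{lem:cons} shows that the resulting \emph{extended system} is equivalent to \eqref{mhd}. We pull it back by the rules
\begin{align*}
(\nabla f)\circ\Xi_h&=\nabla(f\circ\Xi_h)(\nabla\Xi_h)^{-1},\\
(\pd_tf)\circ\Xi_h&=\pd_t(f\circ\Xi_h)-((\nabla f)\circ\Xi_h)\,\pd_t\Xi_h .
\end{align*}
We multiply the momentum equation by $(\nabla\Xi_h)^\top$. We test the vector interface conditions with the unit normal of $\Gamma_h$, and with $(\nabla\Xi_h)\tau$ for $\tau$ tangent to $\Gamma$. The divergence and kinematic conditions become
\[
\dv((\cof\nabla\Xi_h)^\top u)=0,\qquad \pd_th=u\cdot(\cof\nabla\Xi_h)\bn .
\]
The pressure $\pi=\fp\circ\Xi_h-\fp_*$ then enters linearly, and the system reads
\begin{equation}\label{abs}
\CF(z)+\CP\pi=0,\qquad\CF(0)=0 .
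\end{equation}
Here $\CP\pi$ equals $\nabla\pi$ in the momentum equation, $-[[\pi]]$ in the normal stress condition, and zero elsewhere.

Let $\iota$ denote the inclusion into the normal stress component, and let $L$ be the linear part of $\CF$ at $0$. A state at rest satisfies every equation except possibly the normal stress balance. Hence, for $h,\eta\in Y$ independent of $t$,
\begin{equation}\label{rest}
\CF(z[h])=\iota(F(h)-F(0)),\qquad L(z'[0]\eta)=\iota F'(0)\eta .
\end{equation}

\subsection{Statement of the main theorems}

A state $z\in X$ is \emph{admissible} if $\int_\Gamma h=0$, $v\in L_2$, $\dv v=0$, \eqref{flux} holds, and the interface and wall conditions of \eqref{mhd} hold, apart from the kinematic condition and the normal stress balance. Set
\[
|z|_r=\|v\|_{L_r(\Omega)}+\|H-H_{\Gamma_h}\|_{L_r(\Omega)}.
\]
For bounded $\Omega$ this quantity is controlled by $\|z\|_X$. An equilibrium is a \emph{local minimizer} if $\CU(h)\ge\CU(0)$ for all $h$ of mean zero that are small in $Y$.

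\begin{thm}\label{thm:1}
Let $\Gamma$ be an equilibrium.
\begin{itemize}
\item[\rm(a)] Suppose that $\Gamma$ is a local minimizer. Then there is $\gamma>1$ with the following property. For all $\epsilon,A>0$ there is $\delta>0$ such that, for every admissible $z_0$ with $\|z_0\|_X\le\delta$ and $|z_0|_r\le A$, problem \eqref{mhd} has a unique strong solution on $[0,\infty)$, and $\sup_t\|z(t)\|_X\le\epsilon$. Moreover, there is an equilibrium $\Gamma_\infty=\Gamma_{h_\infty}$ with $\CU(\Gamma_\infty)=\CU(\Gamma)$ such that, for $t\ge1$,
\begin{equation}\label{rates}
0\le\CE(t)-\CU(\Gamma_\infty)\le Ct^{-\gamma},\qquad\|z(t)-z[h_\infty]\|_X\le Ct^{-(\gamma-1)/2}.
\end{equation}
\item[\rm(b)] Suppose that $\Gamma$ is not a local minimizer. Then there are $\epsilon_0>0$ and admissible data $z[h]$, arbitrarily small in $X$, with the following property. At some finite time at which the solution exists, none of its translates lies in $\{\|z\|_X\le\epsilon_0\}$.
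\end{itemize}
\end{thm}

\begin{thm}\label{thm:2}
Consider a strong solution of \eqref{mhd} on $[0,\infty)$ whose initial data satisfy \eqref{flux} and $v_0,H_0-H^e\in L_r(\Omega)$. Assume that the following hold uniformly for $t\ge1$:
\begin{itemize}
\item each point of $\Gamma_t$ is touched by balls of a fixed radius contained in $\Omega_{t+}$ and in $\Omega_{t-}$;
\item $\Gamma_t$ is locally a graph of bounded $C^3$ norm;
\item $(v,H-H^e)$ is bounded in $H^2_p(\dot\Omega_t)$.
\end{itemize}
Then the solution converges to a single equilibrium $\Gamma_\infty$. With $\Gamma_\infty$ as reference interface, \eqref{rates} holds for large $t$, with $h_\infty=0$ and some $\gamma>1$.
\end{thm}

\begin{cor}\label{cor}
Let $\Omega=\BR^3$. Fix $\sigma$ and the volume of the drop, and let $\mu_\pm$ range over a compact subset of $(0,\infty)$. If $|\mu_+-\mu_-||H^e|$ is small enough, then there is an equilibrium close to a sphere for which Theorem \ref{thm:1}{\rm(a)} holds. The limit $\Gamma_\infty$ is a translate of it, and $K(t)\le Ct^{-3(1/r-1/2)}$, which is the rate of the heat equation.
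\end{cor}

\section{Linear theory}

\subsection{The static transmission problem}

Let $Q$ be the orthogonal projection onto $\CC$ in $L_2(\Omega,\mu\,dx)$. Up to an operator of finite rank, $Qf=\nabla\varphi$, where $\dv(\mu\nabla\varphi)=\dv(\mu f)$ weakly, with the natural condition on $\pd\Omega$. We use two standard facts about this transmission problem (cf.\ \cite[Remark 3.2]{FS2} and \cite{PrS}). For $\Gamma\in C^2$, $Q$ is bounded in the $L_p$ norm. For smooth $\Gamma$, it is bounded on $L_2\cap W^s_p(\dot\Omega)$ for $1\le s\le2$.

\begin{lem}\label{lem:static}
The following maps are analytic near $h=0$:
\begin{align*}
G[\cdot]&:W_p^{s+1-1/p}(\Gamma)\to W_p^s(\dot\Omega)&&(1\le s\le2),\\
F&:W_p^{s+1-1/p}(\Gamma)\to W_p^{s-1-1/p}(\Gamma)&&(s=2-1/p,\ 2),\\
\CU&:W_p^{2-1/p}(\Gamma)\to\BR.
\end{align*}
The operator $F'(0)+\sigma\Delta_\Gamma$ is compact. If $H\in H^e+L_2\cap L_6$ satisfies \eqref{flux} for the interface $\Gamma_h$, then
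\begin{equation}\label{L6}
\|H-H_{\Gamma_h}\|_{L_6}\le C\|\curl H\|_{L_2}.
\end{equation}
The constant is uniform for interfaces that are $C^1$-close to a given $C^2$ interface.
\end{lem}

\begin{proof}
Put $\hat H=(\nabla\Xi_h)^\top H\circ\Xi_h$ and $A_h=\det(\nabla\Xi_h)(\nabla\Xi_h)^{-1}(\nabla\Xi_h)^{-\top}$. This pull-back changes a curl-free field by the gradient of a compactly supported function. Hence \eqref{flux} for $H$ is equivalent to $Q(A_h\hat H-H_\Gamma)=0$. For the static field we have $\hat H=H_\Gamma+k$ with $k\in\CC$, and so
\[
k=-Q\bigl((A_h-I)(H_\Gamma+k)\bigr).
\]
The matrix $A_h-I$ has compact support. It is small and analytic in $h$, with values in the algebra $W^s_p$. A Neumann series gives the assertion on $G[\cdot]$.

The assertions on $F$ and $\CU$ follow from their formulas, after pulling back \eqref{W}. The magnetic part of $F$ takes values in $W_p^{s-1/p}(\Gamma)$, which gives the compactness.

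Let $f=H-H_{\Gamma_h}$, and let $f_0$ be its unweighted $L_2$ projection onto $\CC^\perp$. The div--curl estimate and Sobolev's inequality give $\|f_0\|_{L_6}\le C\|\curl H\|_{L_2}$. We have $Q(A_h\hat f)=0$ and $\hat f-\hat f_0\in\CC$. Therefore
\[
\hat f=(I-Q)\hat f_0-Q((A_h-I)\hat f),
\]
and \eqref{L6} follows. This argument works for any diffeomorphism that is $C^1$-close to the identity and equal to it outside a compact subset of $\Omega$.
\end{proof}

\subsection{The Stokes equations and the magnetic field equations}

For $i=1,2$ set
\[
\BF_i=W_p^{i/2-1/(2p)}(J,L_p(\Gamma))\cap L_p(J,W_p^{i-1/p}(\Gamma)).
\]
We quote the case $p=q$ of \cite[Theorems 3.1 and 3.3]{FS2}, with the interface data replaced by their traces. The first result is due to Shibata and Saito \cite{SS}; for bounded $\Omega$ see also \cite{KPW}. The second is proved in \cite{FS1}. In both, \emph{compatible} means that the initial values satisfy the wall conditions, and satisfy at $t=0$ all equations which contain neither $\pd_t$ nor $\pi$.

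\begin{thm}\label{thm:S}
Let $f\in L_p(J\times\Omega)$, $f_1\in\BF_1$ and $f_2\in L_p(J,W_p^{2-1/p}(\Gamma))$. Let $g\in\BE_1^N$ satisfy $[[g]]=0$ and $g|_{\pd\Omega}=0$. For compatible $(u_0,h_0)\in W_p^{2-2/p}(\dot\Omega)^N\times W_p^{3-2/p}(\Gamma)$, the problem
\begin{gather*}
\rho\pd_tu-\DV T(u,\pi)=f,\quad\dv u=\dv g\quad\text{in }\dot\Omega,\qquad u=0\quad\text{on }\pd\Omega,\\
[[u]]=0,\quad[[T(u,\pi)\bn]]-\sigma(\Delta_\Gamma h)\bn=f_1,\quad\pd_th-u\cdot\bn=f_2\quad\text{on }\Gamma
\end{gather*}
has a unique solution $(u,h)\in\BE_1^N\times\BE_2$ with these initial values and with $\nabla\pi\in L_p(J\times\dot\Omega)$. Its norm is bounded by the norms of the data.
\end{thm}

\begin{thm}\label{thm:M}
Let $f\in L_p(J\times\Omega)$, $g',g_N\in\BF_1$ and $k',k_N\in\BF_2$, with $g'$ and $k'$ tangential. For compatible $G_0\in W_p^{2-2/p}(\dot\Omega)^N$, the problem
\begin{gather*}
\mu\pd_tG-\alpha^{-1}\Delta G=f\quad\text{in }\dot\Omega,\qquad G\cdot\bn=0,\quad(\curl G)\bn=0\quad\text{on }\pd\Omega,\\
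[[\alpha^{-1}\curl G]]\bn=g',\quad[[\mu\,\dv G]]=g_N,\quad[[G_\tau]]=k',\quad[[\mu G\cdot\bn]]=k_N\quad\text{on }\Gamma
\end{gather*}
has a unique solution $G\in\BE_1^N$ with this initial value. Its norm is bounded by the norms of the data.
\end{thm}

Let $\BF$ be the product of the spaces of right-hand sides in these two theorems. The component $\dv g$ carries the quotient norm.

\begin{prop}\label{prop:lin}
For compatible $f\in\BF$ and $z_0\in X$, the problem $Lz+\CP\pi=f$, $z(0)=z_0$, has a unique solution $z\in\BE$. Moreover,
\begin{equation}\label{MR}
\|z\|_\BE+\|\CP\pi\|_\BF\le C(\|f\|_\BF+\|z_0\|_X).
\end{equation}
\end{prop}

\begin{proof}
After subtracting an extension of $z_0$, we may assume that $z_0=0$.

The magnetic equations in $L$ consist of the operator of Theorem \ref{thm:M} and of terms in $(u,h)$. These terms are bounded from $\BE_1^N\times\BE_2$ into the data space. Those in the last two jump conditions are of top order.

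The fluid equations consist of the operator of Theorem \ref{thm:S} and of lower order terms. In the bulk these contain $G$, $\nabla G$ and $\nabla{\rm Ext}(h\bn)$, and they are measured in $L_p$. On $\Gamma$ they contain $h$, $G$ and $\nabla{\rm Ext}(h\bn)$, which belong to $\BF_2$ and are measured in $\BF_1$. On functions vanishing at $t=0$, all these lower order terms have norm $O(T^a)$ on $(0,T)$, for some $a>0$.

As in \cite{FS2}, we solve the fluid equations first and insert the new $(u,h)$ into the magnetic equations. For small $T$ this defines a contraction. Since $T$ does not depend on the data, finitely many steps cover $J$.
\end{proof}

\section{Estimates of nonlinear terms and conservation laws}

\begin{prop}\label{prop:local}
The map $\CF$ is analytic from a neighbourhood of $0$ in $\BE$ into $\BF$. For every sufficiently small admissible $z_0$, equation \eqref{abs} has a unique solution $z\in\BE$ with $z(0)=z_0$, and $\|z\|_\BE\le C\|z_0\|_X$.
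\end{prop}

\begin{proof}
Since $p>N+2$, the functions $u$, $\nabla u$, $G$, $\nabla G$, $\nabla\Xi_h$ and $\nabla^2\Xi_h$ are bounded on $J\times\dot\Omega$. Each bulk term is analytic in these functions, and contains at most one factor from $\pd_tu$, $\nabla^2u$, $\pd_tG$, $\nabla^2G$, $\pd_t\Xi_h$, all of which lie in $L_p$. Outside a compact set, each term also contains $u$, $G$ or one of their derivatives, because $H_\Gamma$ solves the static equations. This handles the bulk terms.

The spaces $\BF_1$, $\BF_2$ and $\BE_2$ are Banach algebras. The traces of $u$, $G$ and $\nabla\Xi_h$ belong to $\BF_2$. Those of $\nabla u$, $\nabla G$ and $\nabla^2\Xi_h$ belong to $\BF_1$. This handles the interface terms. For the divergence equation, note that $(\cof\nabla\Xi_h)^\top u\in\BE_1^N$ has no jump, since
\[
\nabla\Xi_h-I\in H^1_p(J,H^1_p(\Omega))\cap L_p(J,H^2_p(\Omega)).
\]

Thus $R=L-\CF$ is analytic, with $R(0)=0$ and $R'(0)=0$. Hence
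\begin{equation}\label{R}
\|R(z)-R(\tilde z)\|_\BF\le C(\|z\|_\BE+\|\tilde z\|_\BE)\|z-\tilde z\|_\BE .
\end{equation}
Given $z\in\BE$ with $z(0)=z_0$, solve $L\bar z+\CP\pi=R(z)$ with $\bar z(0)=z_0$. The compatibility conditions for this problem hold because $z_0$ is admissible. By \eqref{MR} and \eqref{R}, the map $z\mapsto\bar z$ is a contraction on $\{z(0)=z_0,\ \|z\|_\BE\le C\|z_0\|_X\}$. The same estimates on short time intervals give uniqueness without a restriction on the norm.
\end{proof}

\begin{lem}\label{lem:cons}
Consider a strong solution of the extended system, of any size, whose data satisfy $v_0\in L_2$ and \eqref{flux}. Then $\dv H=0$, condition \eqref{flux} and the volume of the drop are preserved, and
\begin{equation}\label{energy}
\CE(t)+\int_0^t\CD\,ds=\CE(0).
\end{equation}
If $v$ and $H-H^e$ belong to $L_r$ at $t=0$, they do so at all times.
\end{lem}

\begin{proof}
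We first check the integrability for $\Omega=\BR^3$, on a bounded time interval. Let $\zeta$ vanish on a ball containing the drop and equal $1$ outside a larger ball. Let $\tilde v$ be $\zeta v$, made solenoidal by Bogovskii's operator, and put $U=(\tilde v,\zeta(H-H^e))$. Then $U$ solves the Stokes and heat equations in $\BR^3$ with constant coefficients. The right-hand side has the form $\DV(a_1U)+a_2U+f$, where $a_1$ and $a_2$ are bounded and $f\in L_p$ has compact support.

The corresponding linear Duhamel equation has a unique solution in $C(L_6)$, and also in $C(L_q\cap L_6)$ for $q=r,2$. So $U$ remains in $L_2$, and in $L_r$ if it starts there. For $t>0$ it has maximal $L_2$ regularity, which justifies the integrations by parts below.

Let $\psi=\mu\,\dv H$. It belongs to $L_p(H^1_p(\Omega))$, because $[[\psi]]=0$. Let $k$ be smooth and curl-free, with compact support in $\overline\Omega$. We use the transport theorem, the identity $\Delta H=\DV\curl H+\nabla\dv H$, and the interface and wall conditions. They give
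\[
\frac d{dt}\int_\Omega\mu H\cdot k=\int_\Omega\bigl((\alpha\mu)^{-1}\nabla\psi-\psi v\bigr)\cdot k .
\]
The choice $k=\nabla\varphi$ shows that $\psi$ is a weak solution of
\[
\pd_t\psi+\dv(\psi v)=\dv((\alpha\mu)^{-1}\nabla\psi),\qquad\psi|_{t=0}=0,
\]
with the Neumann condition on $\pd\Omega$. The energy estimate with weight $e^{-|x|}$ yields $\psi=0$. The same identity then shows that \eqref{flux} is preserved. The volume is preserved because $\dv v=0$.

For bounded $\Omega$, multiply the two evolution equations by $v$ and $H$. The terms $\int\mu H\otimes H:\nabla v$ cancel. The resistive interface term vanishes, since $\alpha^{-1}(\curl H)\bn$ is tangential and both it and $H_\tau$ are continuous. The curvature term gives $\frac d{dt}\sigma|\Gamma_t|$. As $\int\mu H\cdot H^e$ is constant, we obtain \eqref{energy}.

In $\BR^3$, use $H-H^e$ as the second multiplier. We have $\DV(H^e\otimes\mu H)=0$, and \eqref{W} equals $\frac12\int\mu|H-H^e|^2$ up to a constant. So the same computation applies.
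\end{proof}

We record the equations in the sense of distributions in $\Omega$. Put $\beta=\mu(H-H_{\Gamma_t})$. For any function $c(t)$ there is a distribution $q$ such that
\begin{gather}
\begin{aligned}
&\pd_t(\rho v)+\DV(\rho v\otimes v-\nu D(v))+\nabla q\\
&\qquad=\DV\bigl(H_{\Gamma_t}\otimes\beta+\beta\otimes H_{\Gamma_t}+\mu^{-1}\beta\otimes\beta\bigr)-(F-c)\bn\,\delta_{\Gamma_t},
\end{aligned}\label{mom}\\
\pd_t(\mu H)=\DV\bigl(\alpha^{-1}\curl H+v\otimes\mu H-\mu H\otimes v\bigr).\label{ind}
\end{gather}
By Korn's and Sobolev's inequalities and \eqref{L6},
\begin{equation}\label{diss}
\|\nabla v\|_{L_2}^2+\|v\|_{L_6}^2+\|\beta\|_{L_6}^2\le C\CD .
\end{equation}

\section{Estimates of the difference from a state at rest}

We measure the deviation from equilibrium by
\[
\fb=\|(v,H-H_{\Gamma_t})\|_{W_p^{2-2/p}(\dot\Omega_t)}+\inf_{c\in\BR}\|F-c\|_{W_p^{1-2/p}(\Gamma_t)} .
\]
This quantity does not involve a reference interface. It vanishes exactly at equilibria.

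Fix an equilibrium $\Gamma$. In this section all heights have mean zero, and $P$ is the operator that subtracts the mean. By Lemma \ref{lem:static}, $PF'(0)$ is a Fredholm operator of index zero for both values of $s$. By \eqref{var} it is symmetric. Its kernel $Z$ is therefore a finite-dimensional subspace of $Y$, and its range is the $L_2$-orthogonal complement of $Z$. Let $\Pi$ be the orthogonal projection onto $Z$. The map
\begin{equation}\label{LS}
h\mapsto(\Pi h,(I-\Pi)PF(h))
\end{equation}
is an analytic local diffeomorphism at $0$, both on $Y$ and on $W_p^{3-2/p}(\Gamma)$. Let $h_\lambda\in Y$ be the preimage of $(\lambda,0)$, and put
\[
g(\lambda)=PF(h_\lambda)\in Z,\qquad\phi(\lambda)=\CU(h_\lambda).
\]
Since $\Pi h_\lambda=\lambda$, we have $\nabla\phi=g$. The \L ojasiewicz inequality \cite{L} for the analytic function $\phi$ gives $\theta\in(0,1/2]$ such that, for small $\lambda$,
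\begin{equation}\label{Loj}
|\phi(\lambda)-\phi(0)|^{1-\theta}\le C|g(\lambda)| .
\end{equation}

For small $z\in X$ and small $\lambda$, Lemma \ref{lem:static} gives
\begin{equation}\label{b1}
\fb\le C(\|z-z[h_\lambda]\|_X+|g(\lambda)|).
\end{equation}
Conversely, let $\lambda=\Pi h$. The Lipschitz continuity of the inverse of \eqref{LS} gives $\|h-h_\lambda\|_{W_p^{3-2/p}}\le C\fb$. By Lemma \ref{lem:static} again,
\begin{equation}\label{b2}
\|z-z[h_{\Pi h}]\|_X+|g(\Pi h)|\le C\fb .
\end{equation}

\begin{prop}\label{prop:step}
There are $\delta_0,C>0$ such that, for admissible $z_0$ with $\|z_0\|_X\le\delta_0$, the solution exists on $[0,1]$ and satisfies
\begin{gather}
\sup_{0\le t\le1}\bigl(\fb(t)+\|z(t)-z_0\|_X\bigr)+\|\pd_th\|_{L_p(J,W_p^{2-1/p})}\le C\fb(0),\label{i}\\
|\CU(\Gamma_t)-\CU(\Gamma)|\le C\fb(t)^{1/(1-\theta)}\quad(0\le t\le1),\label{ii}\\
\fb(1)\le\tfrac12\fb(0)+Cd,\qquad\text{where }d^2=\int_0^1\CD\,dt.\label{iii}
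\end{gather}
\end{prop}

\begin{proof}
Let $\lambda=\Pi h(0)$ and $w=z-z[h_\lambda]$. By \eqref{rest}, after adding a piecewise constant function to $\pi$,
\begin{equation}\label{weq}
Lw+\CP\pi=R(z)-R(z[h_\lambda])-\iota g(\lambda).
\end{equation}
By \eqref{MR}, \eqref{R} and \eqref{b2}, we get $\|w\|_\BE+|g(\lambda)|\le C\fb(0)$ if $\delta_0$ is small. Together with \eqref{b1}, this proves \eqref{i}.

For \eqref{ii}, take $\lambda=\Pi h(t)$ instead. Then
\[
\CU'(h_\lambda)(h-h_\lambda)=\int_\Gamma g(\lambda)(h-h_\lambda)=0 .
\]
Hence $|\CU(h)-\phi(\lambda)|\le C\fb(t)^2$, and \eqref{Loj} and \eqref{b2} give \eqref{ii}.

Suppose that \eqref{iii} fails for every choice of $\delta_0$ and $C$. Then there are solutions $z_j$ with $z_j(0)\to0$ in $X$ and
\begin{equation}\label{contra}
\fb_j(1)>\tfrac12a_j+jd_j,\qquad a_j=\fb_j(0).
\end{equation}
By \eqref{i}, $a_j>0$ and $d_j/a_j\to0$. Let $\lambda_j=\Pi h_j(0)$ and
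\[
w_j=(u_j,G_j,\eta_j)=a_j^{-1}(z_j-z[h_{\lambda_j}]).
\]
This sequence is bounded in $\BE$. Along a subsequence, $w_j\rightharpoonup w=(u,G,\eta)$ in $\BE$, $\eta_j\to\eta$ in $C([0,1],W_p^{2-1/p})$, and $g(\lambda_j)/a_j\to\bar g\in Z$. By \eqref{weq} and \eqref{R},
\begin{equation}\label{wj}
Lw_j+\CP\pi_j\to-\iota\bar g\quad\text{in }\BF,\qquad\text{and so}\qquad Lw+\CP\pi=-\iota\bar g .
\end{equation}

We claim that $w=0$ and $\bar g=0$. By \eqref{diss}, $u_j\to0$ in $L_2(J,L_6)$. The kinematic equation then shows that $\eta$ is independent of $t$, so that $\eta\in Y$. Next,
\[
a_jG_j=(\mu^{-1}\beta_j)\circ\Xi_{h_j}+G[h_j]-G[h_{\lambda_j}].
\]
By \eqref{diss} and Lemma \ref{lem:static} with $s=1$, it follows that $G_j\to G'[0]\eta$ in $L_2(J,L_6)$. Thus $w=z'[0]\eta$.

Now \eqref{rest} and \eqref{wj} show that $\nabla\pi=0$, and that $F'(0)\eta+\bar g$ is constant on $\Gamma$. Hence $-\bar g=PF'(0)\eta$ lies both in $Z$ and in its orthogonal complement. So $\bar g=0$ and $\eta\in Z$. But $\Pi\eta=\lim\Pi\eta_j(0)=0$, which proves the claim.

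The functions $u_j$ and $G_j$ tend to zero in $L_2(J,L_6)$ and are bounded in $L_\infty(J,L_6)$. Since $p=6$, they tend to zero in $L_p(J\times\Omega)$. The commutator $L(tw_j)-tLw_j$ contains only $u_j$, $G_j$ and ${\rm Ext}(\eta_j\bn)$ in the bulk equations, and $\eta_j$ in the kinematic equation. It therefore tends to zero in $\BF$. By \eqref{wj} and \eqref{MR}, $tw_j\to0$ in $\BE$. In particular, $w_j(1)\to0$ in $X$. Now \eqref{b1} gives $\fb_j(1)=o(a_j)$, which contradicts \eqref{contra}.
\end{proof}

\section{Decay of the energy}

Fix finitely many equilibria, enclosing the same volume and having the same potential energy $\CU_*$. We call a state \emph{good} if one of its translates lies in the $\delta_0$-ball of Proposition \ref{prop:step} for one of these equilibria. Let $\theta$ be the least of their exponents in \eqref{Loj}, and set
\begin{equation}\label{gamma}
\gamma=\min\Bigl\{\frac3r-\frac32,\ \frac1{1-2\theta}\Bigr\}\in\Bigl(1,\frac32\Bigr).
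\end{equation}
The second entry is omitted if $\theta=1/2$. For a solution and an integer $n\ge0$ we write
\[
e_n=\CE(n)-\CU_*,\qquad d_n^2=e_n-e_{n+1}=\int_n^{n+1}\CD\,dt,\qquad\fb_n=\fb(n).
\]

\begin{prop}\label{prop:decay}
Suppose that $|z(0)|_r\le A$, and that for $0\le n\le m$ the state at time $n$ is good and $e_n\ge0$. Then $e_n\le C(1+n)^{-\gamma}$ for $n\le m$. The constant $C$ depends on $A$, but not on $m$.
\end{prop}

\begin{proof}
The numbers $\fb_n$ are bounded. So is $e_0$, by interpolation between $L_r$ and $L_6$. From \eqref{iii} and the Cauchy--Schwarz inequality, for $n\le m$ and $2n\le m$ respectively,
\begin{equation}\label{sums}
\sum_{k\le n}\fb_k\le2\fb_0+C\sum_{k<n}d_k,\qquad\sum_{n\le k<2n}d_k\le(ne_n)^{1/2}.
\end{equation}
By \eqref{i} and \eqref{ii}, for $t\in[n,n+1]$,
\begin{equation}\label{Kb}
\fb(t)\le C\fb_n,\qquad K(t)\le e_n+C\fb_n .
\end{equation}

\emph{Step 1: low frequencies.} Let $\Omega=\BR^3$, let ${\mathbb P}$ be the Leray projection, and put $\tilde v=\rho_-^{-1}{\mathbb P}(\rho v)$. In this step a hat denotes the Fourier transform, and $|\xi|\le1$. We say that $E(t,\xi)$ is an \emph{error term} if
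\[
\int_n^{n+1}|E(t,\xi)|\,dt\le C(\fb_n+|\xi|e_n)\qquad(n\le m).
\]
We apply ${\mathbb P}$ to \eqref{mom}, and write $\mu H=\beta+\mu H_{\Gamma_t}$ in \eqref{ind}. This gives
\begin{equation}\label{alf}
\begin{aligned}
\rho_-\pd_t\hat{\tilde v}+\nu_-|\xi|^2\hat{\tilde v}-i(H^e\cdot\xi)\hat\beta&=E_1,\\
\pd_t\hat\beta+(\alpha_-\mu_-)^{-1}|\xi|^2\hat\beta-i\mu_-(H^e\cdot\xi)\hat{\tilde v}&=E_2 .
\end{aligned}
\end{equation}
We claim that $E_1$ and $E_2$ are error terms. They consist of four kinds of expressions.
\begin{itemize}
\item[(i)] The surface force $(F-c)\bn\delta_{\Gamma_t}$, and the terms created by replacing $\rho,\nu,\mu,\alpha$ with their outer values. These are derivatives or projections of measures that are supported in $\overline{\Omega_{t+}}$ and have mass at most $C\fb(t)$. In particular, $|\hat{\tilde v}-\hat v|\le C\fb(t)$.
\item[(ii)] Divergences of products of $v$ or $\beta$ with $H_{\Gamma_t}-H^e$ or $\mu H_{\Gamma_t}-\mu_-H^e$. The latter two fields are bounded in $L_{6/5}$. So the products have $L_1$ norm at most $C\fb(t)$.
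\item[(iii)] Divergences of terms quadratic in $(v,\beta)$. Their transforms are bounded by $C|\xi|K(t)$, and \eqref{Kb} applies.
\item[(iv)] The term $\pd_t(\mu H_{\Gamma_t})$. Since $H_{\Gamma_t}-H^e$ is a gradient,
\[
\mu H_{\Gamma_t}-\mu_-H^e=(\mu_+-\mu_-){\mathbb P}(\chi_{\Omega_{t+}}H_{\Gamma_t}).
\]
Pull back the integral $\int_{\Omega_{t+}}H_{\Gamma_t}e^{-ix\cdot\xi}dx$. By Lemma \ref{lem:static}, its time derivative is at most $C\|\pd_th\|_{W_p^{2-1/p}}$, and \eqref{i} applies.
\end{itemize}
This proves the claim.

The homogeneous system \eqref{alf} does not increase $\rho_-|\hat{\tilde v}|^2+\mu_-^{-1}|\hat\beta|^2$, because the coupling terms cancel. Hence, for $t\le n+1$,
\[
|\hat v|+|\hat\beta|\le C\Bigl(|\hat v_0|+|\hat\beta_0|+\sum_{k\le n}\fb_k+|\xi|\sum_{k\le n}e_k\Bigr).
\]
Let $0<\omega\le1$. By the Hausdorff--Young and H\"older inequalities, the integral of $|\hat v|^2+|\hat\beta|^2$ over $\{|\xi|\le\omega\}$ is at most $C\Lambda_n(\omega)$, where
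\[
\Lambda_n(\omega)=A^2\omega^{6/r-3}+\omega^3\Bigl(\sum_{k\le n}\fb_k\Bigr)^2+\omega^5\Bigl(\sum_{k\le n}e_k\Bigr)^2 .
\]

On $\{|\xi|>\omega\}$, the $L_2$ norms of the transforms of $v$ and of ${\mathbb P}(\mu^{-1}\beta)$ are at most $C\omega^{-1}\CD^{1/2}$. For the second field this holds because $\curl(\mu^{-1}\beta)=\curl H$. Since $\dv\beta=0$, we have $\int\mu^{-1}|\beta|^2=\int\beta\cdot{\mathbb P}(\mu^{-1}\beta)$. Splitting the frequencies at $|\xi|=\omega$, we conclude that
\begin{equation}\label{split}
K(t)\le C\omega^{-2}\CD(t)+C\Lambda_n(\omega)\qquad(t\le n+1).
\end{equation}
For bounded $\Omega$, \eqref{split} follows from \eqref{diss}, even without $\Lambda_n$.

\emph{Step 2: a dyadic inequality.} Let $n$ be large, with $2n\le m$. By \eqref{iii},
\[
\fb_j\le C2^{n-j}+C\sum_{i=n}^{j-1}2^{i-j}d_i\qquad(n\le j\le 2n).
\]
Also $\sum_{n\le i<2n}d_i^2\le e_n$. Put $\tilde e_n=e_n+2^{-n}$. It follows that
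\[
\sum_{3n/2\le j<2n}(\fb_j^2+d_j^2)\le C\tilde e_n .
\]
So some $j$ in this range satisfies $\fb_j^2+d_j^2\le C\tilde e_n/n$. We average $\CE-\CU_*=K+\CU-\CU_*$ over $[j,j+1]$. The monotonicity of $\CE$, \eqref{split} and \eqref{ii} give
\[
e_{2n}\le C\omega^{-2}\frac{\tilde e_n}n+C\Bigl(\frac{\tilde e_n}n\Bigr)^{1/(2-2\theta)}+C\Lambda_{2n}(\omega).
\]

Choose $\omega^2=M/n$, with $M$ so large that the first term is at most $\tilde e_n/8$. If $\theta<1/2$, Young's inequality bounds the second term by $\tilde e_n/8+Cn^{-1/(1-2\theta)}$. If $\theta=1/2$, it is at most $\tilde e_n/8$ for large $n$. Thus
\begin{equation}\label{dyadic}
e_{2n}\le\frac14e_n+Cn^{-\gamma}+Cn^{-3/2}\Bigl(\sum_{k\le2n}\fb_k\Bigr)^2+Cn^{-5/2}\Bigl(\sum_{k\le2n}e_k\Bigr)^2 .
\end{equation}

\emph{Step 3: iteration.} Suppose that $e_k\le C(1+k)^{-a}$ for $k\le m$, where $0\le a<1$. By \eqref{sums}, the two sums in \eqref{dyadic} are $O(n^{(1-a)/2})$ and $O(n^{1-a})$. So the last two terms are $O(n^{-a-1/2})$. We iterate \eqref{dyadic} over powers of $2$, using $2^{3/2}<4$ and the monotonicity of $e_n$. This gives
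\[
e_n\le C(1+n)^{-\min\{\gamma,\,a+1/2\}} .
\]
Applying this with $a=0$, $a=1/2$ and $a=3/4$ in turn, we reach the exponent $\min\{\gamma,5/4\}>1$. Both sums in \eqref{dyadic} are then bounded, and one more application gives the exponent $\gamma$. No constant depends on $m$.
\end{proof}

\section{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}{\rm(a)}]
We apply Proposition \ref{prop:decay} with the single equilibrium $\Gamma$. Suppose that $\|z(n)\|_X\le\delta_0$ for $0\le n\le m$. By Proposition \ref{prop:local} and Lemma \ref{lem:cons}, the solution exists up to time $m+1$. Each interval $[n,n+1]$ contains a time $t$ with $\|h(t)\|_Y\le C\delta_0$. If $\delta_0$ is small, local minimality gives
\[
\CE(n)\ge\CE(t)\ge\CU(h(t))\ge\CU(\Gamma).
\]
Hence $0\le e_n\le\min\{e_0,C(1+n)^{-\gamma}\}$ for $n\le m$. By \eqref{i} and \eqref{sums},
\begin{align*}
\sup_{t\le m+1}\|z(t)-z_0\|_X&\le C\sum_{n\le m}\fb_n\\
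&\le C\fb_0+Ce_0^{1/2}+C\sum_{i\ge0}\bigl(2^i\min\{e_0,C2^{-i\gamma}\}\bigr)^{1/2}.
\end{align*}

As $\delta\to0$ with $A$ fixed, $\fb_0\to0$. Also $e_0\to0$, by interpolation between $L_r$ and $L_6$. Since $\gamma>1$, the right-hand side tends to zero, uniformly in $m$. For small $\delta$ we therefore have $\|z(t)\|_X\le\min\{\epsilon,\delta_0\}$ on $[0,m+1]$. By induction on $m$, the solution is global and satisfies this bound for all times.

By \eqref{sums}, $\sum_{k\ge n}d_k\le Cn^{-(\gamma-1)/2}$. By \eqref{iii}, the same bound holds for $\sum_{k\ge n}\fb_k$. So \eqref{i} shows that $z(t)$ converges in $X$ at this rate. The limit has $\fb=0$, and is therefore of the form $z[h_\infty]$ with $\Gamma_{h_\infty}$ an equilibrium. By \eqref{ii}, $\CU(\Gamma_{h_\infty})=\CU(\Gamma)$. This proves \eqref{rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}{\rm(b)}]
There are $h$ of mean zero, arbitrarily small in $Y$, with $\CU(h)<\CU(0)$. The state $z[h]$ is admissible and small in $X$, and its energy is $\CE(0)=\CU(h)$. Suppose that at every integer time some translate of its solution lies in $\{\|z\|_X\le\epsilon_0\}$, where $\epsilon_0\le\delta_0$. Then the solution is global. Since $\CU$ is bounded below, $d_n\to0$.

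Let $z_n$ be the translated solution on $[n,n+1]$, shifted to $J$. Then $\|z_n\|_\BE\le C\epsilon_0$. Along a subsequence, the heights converge weakly in $\BE_2$ and strongly in $C([0,1],C^2(\Gamma))$ to some $\bar h$. By \eqref{diss}, $v$ and $\beta$ tend to zero. So $\bar h$ is independent of $t$, and $\|\bar h\|_Y\le C\epsilon_0$.

Test \eqref{mom} with solenoidal fields and pass to the limit. We obtain $\int_{\Gamma_{\bar h}}F\varphi\cdot\bn=0$ for all solenoidal $\varphi\in C_0^\infty(\Omega)$. Hence $F(\bar h)$ is constant. If $\epsilon_0$ is small, \eqref{LS} shows that $\bar h=h_\lambda$ with $g(\lambda)=0$. Then \eqref{Loj} gives $\CU(\bar h)=\CU(0)$. On the other hand, $\CU(\bar h)\le\CE(0)<\CU(0)$ by \eqref{energy}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have $\CU(\Gamma_t)\ge\sigma|\Gamma_t|-C$. So \eqref{energy} bounds $|\Gamma_t|$ and $\int_0^\infty\CD\,dt$. The interfaces are connected and satisfy the ball condition, so their diameters are bounded. Up to translations, they therefore form a precompact set in $C^{2,3/4}$. In particular, \eqref{diss} holds with a uniform constant.

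Let $t_j\to\infty$. Along a subsequence, translates of $\Gamma_{t_j}$ converge in $C^{2,3/4}$ to an interface $\Gamma$. By \eqref{diss} and interpolation, $\int_{t_j-1}^{t_j}\|v\|_{L_\infty}dt\to0$. So the same translates of $\Gamma_t$ converge to $\Gamma$, uniformly for $t\in[t_j-1,t_j]$. Passing to the limit in \eqref{mom} as above, we see that $\Gamma$ is an equilibrium.

Choose $t_j'\in[t_j-1,t_j]$ with $\CD(t_j')\to0$. We interpolate \eqref{diss} with the assumed bounds, and use $C^{2,3/4}(\Gamma)\subset W_p^{3-2/p}(\Gamma)$. This shows that $z(t_j')\to0$ in $X$, over the reference interface $\Gamma$. By Proposition \ref{prop:local}, $z(t_j)\to0$ as well. Since the sequence $t_j$ was arbitrary, $\fb(t)\to0$ as $t\to\infty$.

Up to translations, the limit interfaces form a compact set of equilibria. Near each of them, $\|z\|_X\le C(\|h\|_{C^{2,3/4}}+\fb)$. So there are finitely many limit equilibria such that, for all large $t$, a translate of the state lies in the $\delta_0$-ball of one of them. By \eqref{ii}, the continuous function $\CU(\Gamma_t)$ has only finitely many limit values. It therefore converges, say to $\CU_*$. For large $t$, only those of the finitely many equilibria whose energy is $\CU_*$ can occur.

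Since $\CE$ is nonincreasing and $\CE\ge\CU(\Gamma_t)$, we have $\CE\ge\CU_*$. By Lemma \ref{lem:cons}, $|z(t)|_r$ is finite at all times. Thus Proposition \ref{prop:decay} applies from some time on, and it gives $\sum\fb_n<\infty$. As $\|v\|_{L_\infty}\le C\fb$, the interfaces $\Gamma_t$ converge without any translation. The limit is an equilibrium $\Gamma_\infty$, and the rates follow as in the proof of Theorem \ref{thm:1}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $H^e=|H^e|\mathbf e$, where $\mathbf e$ is a unit vector. At fixed volume,
\[
\CU=\sigma|\Gamma|+\varepsilon W_0(\Gamma)+{\rm const},\qquad\varepsilon=(\mu_+-\mu_-)^2|H^e|^2,
\]
where
\[
W_0(\Gamma)=\max_{\nabla\varphi\in L_2}\Bigl(-\frac12\int_{\BR^3}\mu|\nabla\varphi|^2-\int_{\Omega_+}\mathbf e\cdot\nabla\varphi\Bigr).
\]
Use the sphere as reference interface. Let $S$ be the space of heights orthogonal to the spherical harmonics of degrees $0$ and $1$. On $S$, the second variation of the area is coercive in $H^1_2(\Gamma)$, uniformly for $h$ small in $C^1$.

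After pulling back by $\Xi_h$, the maximizer $\varphi$ has bounded gradient, as in Lemma \ref{lem:static}. The coefficients depend on $h$ only through $\nabla\Xi_h$. Hence, for $h$ small in $W_p^{2-1/p}$,
\[
|W_0''(h)[\eta,\eta]|\le C\bigl(\|\nabla\Xi_h'\eta\|_{L_2}^2+\|\nabla\Xi_h''[\eta,\eta]\|_{L_1}\bigr)\le C\|\eta\|_{H^1_2(\Gamma)}^2 .
\]
So for small $\varepsilon$, $\CU$ is strictly convex on a fixed neighbourhood of $0$ in $S$. By the implicit function theorem in $Y$, its restriction to $S$ has a critical point $h_\varepsilon=O(\varepsilon)$.

Every nearby interface with the same volume is a translate of one with height in $S$, and $\CU$ is invariant under translations. Thus $\Gamma_{h_\varepsilon}$ is an equilibrium and a local minimizer, and its kernel $Z$ consists of the three infinitesimal translations. The interfaces $\Gamma_{h_\lambda}$ of Section 5 are then exactly its small translates. So $\phi$ is constant, and we may take $\theta=1/2$ and $\gamma=3/r-3/2$ in \eqref{gamma}.

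Finally, $d_n\le e_n^{1/2}$ and \eqref{iii} give $\fb_n\le Cn^{-\gamma/2}$. By \eqref{ii}, $K(t)\le e_n+C\fb_n^2\le Ct^{-\gamma}$ for $t\in[n,n+1]$.
\end{proof}

\end{document}
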